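# The total domination number of grids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the total domination number of the $m\times n$ grid for all $m,n\ge2$. The answer depends on the rational approximations of $(n+1)/(m+1)$. The lower bound involves a loss analogous to that used by Gonçalves, Pinlou, Rao and Thomassé for ordinary domination. The proofs use no computer.

## 1. Introduction

A set $D$ of vertices is *total dominating* if every vertex, including those of $D$, has a neighbour in $D$. The least size of such a set is $\gamma_t$. We study the grid $P_m\square P_n$.

**Previous results.** Gonçalves, Pinlou, Rao and Thomassé [3], following Guichard [5], completed the determination of the ordinary domination number of grids. They bound the *loss*, the amount of domination that is wasted, and show that it suffices to count the loss near the border. Rao and Talon [7] settled 2-domination and Roman domination in the same way.

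Total domination has remained open.

- Gravier [4] found the values for $m\le4$ and the asymptotic value $mn/4$.
- Crevals and Östergård [2] computed the values for $m\le28$ and all $n$.
- Some special families are known, such as even squares (Problem 3 of the 1999 International Mathematical Olympiad) and grids with a total perfect code [6].
- Talon [9, Chapter 2] obtained a general lower bound by the method of [3], and reported that the method does not seem able to give the exact value.

To my knowledge, the known general bounds leave a gap linear in the side lengths.

**The new result.** Throughout, $m,n\ge2$, $M=m+1$ and $N=n+1$. A pair $(p,q)\ne(0,0)$ of non-negative integers is *admissible* if $p\equiv N$ and $q\equiv M\pmod 2$. For $\kappa\in\{0,2\}$ put
$$\lambda_\kappa=\min_{(p,q)\text{ admissible}}\ \max\bigl\{\,|qN-pM|-pq-4,\ \ (p-2)(q-2)-2\kappa\,\bigr\}.$$
The maximum tends to infinity with $p+q$, so this is a finite minimisation. Put $\chi=1$ if some admissible pair satisfies
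$$\min(p,q)=2,\qquad M+q\equiv N+p\equiv2\pmod4,\qquad |qN-pM|\le pq-4,$$
and $\chi=0$ otherwise.

**Theorem 1.** *For all $m,n\ge2$,*
$$\gamma_t(P_m\square P_n)=\begin{cases}2\left\lceil\dfrac{MN+\lambda_2}{8}\right\rceil&\text{if $mn$ is even},\\[3mm]\left\lceil\dfrac{MN+\lambda_0}{8}\right\rceil+\left\lfloor\dfrac{MN}{8}\right\rfloor-\chi&\text{if $mn$ is odd}.\end{cases}$$

For even squares the pair $(1,1)$ is optimal and gives the known value $m(m+2)/4$. For $P_8\square P_9$ the pair $(4,3)$ is optimal and gives $22$. For $P_{99}\square P_{100}$ the pair $(9,8)$ is optimal and gives $2536$.

**Corollary 2.** *If $M,N$ are consecutive Fibonacci numbers, then $\gamma_t(P_m\square P_n)-MN/4=\Theta(m^{2/3})$. Hence no formula that is polynomial on residue classes of $(m,n)$ gives $\gamma_t$ for all large $m\le n$.*

So there is no formula of the kind found in [3, 7].

**Method.** As in [3], we express the size of a dominating set through a loss that is a sum of non-negative local terms. Here the loss in the interior matters. We split a dominating set into two coverings at half the scale, and show that their different shapes force loss. Counting a covering by triangles is classical [1]. The use of curves on a torus is in the spirit of [8].

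## 2. The two colour classes

The vertices of the grid are the integer points of $R=[0,m-1]\times[0,n-1]$. All distances are $\ell_1$ distances. A *diamond* is an $\ell_1$ ball. A diamond of radius $r$ has area $2r^2$.

For $c\in\{0,1\}$ let $L_c=\{(x,y)\in\mathbb Z^2:x+y\equiv c \pmod 2\}$. Let $\tau_c$ be the least size of a set $D\subseteq L_c\cap R$ containing a neighbour of every point of $L_{1-c}\cap R$. Then $\gamma_t=\tau_0+\tau_1$. We may allow $D$ to contain points of $L_c$ outside $R$: such a point has at most one neighbour in $R$, so it can be replaced by a point of $R$.

Fix $c$, write $\tau=\tau_c$, and let $\kappa$ be the number of corners of $R$ in $L_c$. If $mn$ is even, then $\kappa=2$ for both colours. Otherwise the two colours have $\kappa=4$ and $\kappa=0$. For integers $p\equiv N$, $q\equiv M\pmod 2$ put
$$\Delta=qN-pM,\qquad E_1=MN+|\Delta|-pq-4,\qquad E_2=MN+(p-2)(q-2)-2\kappa,$$
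and $t(p,q)=\lceil\max(E_1,E_2)/8\rceil$. Note that
$$E_1+4=\max_\pm\,(M\pm q)(N\mp p),\tag{1}$$
so $4\mid E_1$. Theorem 1 follows from the next statement.

**Proposition 3.** *If $\kappa\le2$, then $\tau$ is the minimum of $t(p,q)$ over admissible pairs. If $\kappa=4$, then $\tau=\lfloor MN/8\rfloor-\chi$.*

## 3. The lower bound

### 3.1 Frames

A *frame* is a connected loopless plane multigraph whose counterclockwise outer boundary walk is cut into four consecutive *side walks*: bottom, right, top and left. These may have length zero. They meet at four *corner vertices*, which need not be distinct.

A *box* consists of four *sides*, the lines $y=y_0$, $x=x_1$, $y=y_1$, $x=x_0$, named in the same order. Its width $x_1-x_0$ and height $y_1-y_0$ may have any sign.

An *$r$-labelling* of a frame consists of a colour $c'$, a box with integer coordinates, and a map $\phi$ from the vertices to $L_{c'}$ such that:

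- **(L1)** Vertices on a common edge or inner face have labels at distance at most $2r$.
- **(L2)** If $s,s'$ are equal or consecutive vertices of a side walk, then $\phi(s)$ is within $2r$ of the reflection of $\phi(s')$ in the corresponding side.
- **(L3)** The label of each corner vertex is within $r$ of the corresponding corner of the box.

**Lemma 4.** *Some frame with at most $\tau$ vertices has a $2$-labelling with colour $c$ and box $R$.*

*Proof.* Join two points of $L_{1-c}\cap R$ if they differ by $(\pm1,\pm1)$, or if they lie at distance 2 on one side of $R$. This gives a connected plane graph. Each inner face consists of the grid neighbours of a point of $L_c$. The outer walk visits the points of $L_{1-c}$ on $\partial R$ in order.

As corner vertices, take the first vertex at or after each corner of $R$. The ends of each edge of a side walk then have a common grid neighbour on that side.

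Let $D\subseteq L_c\cap R$ be optimal. Label $z$ by the first of $z+(0,1)$, $z+(1,0)$, $z-(1,0)$, $z-(0,1)$ that lies in $D$. The triangle inequality gives (L1)–(L3).

The vertices with a given label $d$ induce a connected subgraph. If $d\in\partial R$, they are pairwise adjacent. Otherwise the lower neighbour of $d$ has label $d$. If the upper neighbour also does, then $d+(-1,1)\notin D$, so the left neighbour does too.

Contract a spanning tree in each label class, and delete every loop together with anything it encloses. This preserves (L1)–(L3). ∎

### 3.2 Splitting a labelling

Fix the frame $K$ and the labelling $\phi$ of Lemma 4.

**Lemma 5.** *The frame $K$ has $1$-labellings $\phi_\pm$, with colours $c_+=c$, $c_-=0$ and boxes $R_\pm$, such that:*

*(a) Each side coordinate of $R$ is the sum of the corresponding coordinates of $R_+$ and $R_-$.*

*(b) If $R_+$ and $R_-$ have the same width and the same height, then $\kappa=4$.*

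*(c) Let $\psi=\phi_+-\phi_-$, and let $R_0$ be the box whose coordinates are those of $R_+$ minus those of $R_-$. Then $\psi$ changes by at most $2$ along each edge, and maps each side walk to within distance $1$ of the corresponding side of $R_0$.*

*Proof.* **Unfolding.** Let $G$ be the group generated by the reflections in the sides of $R$. Let $G^+$ be its subgroup of translations and half-turns.

Draw $K$ inside $R$. Join each occurrence of a vertex on a side walk to that side, by non-crossing arcs. The images of this drawing under $G$ form a connected plane graph $\tilde K$, on whose vertices $G$ acts freely. Its faces are copies of the inner faces of $K$, quadrilaterals across the sides, and quadrilaterals around the corners.

Extend $\phi$ by $\phi(gs)=g\phi(s)$. Then (L1)–(L3) say exactly that labels on a common face of $\tilde K$ are at distance at most 4.

For $\phi(s)=(x,y)$ put $u(s)=(x+y-c)/2\in\mathbb Z$. Call a function $F$ on the vertices *equivariant* if, for each $g\in G^+$, there is a constant $k_g(F)$ with
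$$F(gs)=k_g(F)\pm F(s)\quad\text{for all }s.$$
Here the sign is $+$ for translations and $-$ for half-turns. The function $u$ is equivariant.

**Walls.** On each face, $u$ takes values in some set $\{v-1,v,v+1\}$. If both parities occur, cut off each maximal run of boundary vertices with $u=v$ by an arc joining the midpoints of the two edges bounding the run. Choose these arcs disjoint. Then:

$(*)$ Two vertices $s,s'$ of a face can be joined inside it by a curve crossing at most $2-|u(s)-u(s')|$ arcs.

The arcs can be chosen $G^+$-invariantly. Only the corner quadrilaterals have a non-trivial stabiliser in $G^+$. If $u$ takes three values on such a face, the half-turn fixes $v$. If it takes two consecutive values, opposite vertices have different values, and there is a single arc, which we draw symmetrically.

The arcs join up into disjoint simple curves, called *walls*. An edge is crossed by a wall exactly when $u$ changes parity along it.

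Modulo translations, the walls form finitely many disjoint simple closed curves on a torus. The contractible ones lift to *closed* walls. The others are parallel and cut the torus into annuli. Their lifts, the *long* walls, cut the plane into a two-way infinite sequence of strips.

Number the strips consecutively, and let $h(s)$ be the number of the strip containing $s$. Translations shift this numbering, not all trivially. A half-turn conjugates each translation to its inverse, so it reverses the numbering. Thus $h$ is equivariant. If there are no long walls, take $h$ constant.

Call a vertex *free* if no closed wall encloses it. Closed walls are locally finite and have bounded diameter. So each non-free vertex lies inside a unique outermost closed wall, and free vertices exist. After adding a constant to $h$, we have $u\equiv h\pmod2$ at all free vertices. It follows that $k_g(u)\equiv k_g(h)\pmod 2$ for all $g$.

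**Rounding.** If $u(s)\equiv h(s)\pmod 2$, put $u'(s)=u(s)$. Otherwise let $\bar u$ be the mean of $u$ over the vertices inside the outermost closed wall around $s$. Put $u'(s)=u(s)+1$ if $u(s)<\bar u$, and $u'(s)=u(s)-1$ if $u(s)>\bar u$. In case of equality choose either value at one vertex of each orbit, and transport the choice by $G^+$. Then $u'$ is equivariant, with the same constants as $u$.

We claim that for $s,s'$ on a common face,
$$|u'(s)-u'(s')|+|h(s)-h(s')|\le2.\tag{2}$$
The left side is even, and by $(*)$ the inequality holds with $u$ in place of $u'$. So it can fail only if equality holds for $u$ and the two values both move, away from each other.

In that case the curve in $(*)$ crosses only long walls. It starts inside a closed wall, so it crosses no wall at all. Hence $|u(s)-u(s')|=2$, and $s,s'$ have the same $\bar u$. The two values then cannot move away from each other. This proves (2).

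**The two labellings.** By (2), the equivariant integer functions $a_\pm=(u'\pm h)/2$ vary by at most 1 on each face. Let $\sigma$ be the reflection in the left side of $R$. Put $b_\pm(s)=a_\pm(\sigma s)$ and
$$\phi_\pm=(a_\pm-b_\pm,\ a_\pm+b_\pm+c_\pm).\tag{3}$$
Labels on a common face of $\tilde K$ are now at distance at most 2.

Write the reflection in a side of $R$ as $g\sigma$ with $g\in G^+$. Substitution in (3) shows that $\phi_\pm(g\sigma s)$ is the reflection of $\phi_\pm(s)$ in a line. This line is $x=k_g(a_\pm)$ for a vertical side, and $y=k_g(a_\pm)+c_\pm$ for a horizontal side. These lines define $R_\pm$, and (L1)–(L3) follow.

The same formulas applied to $u$ and $c$ return $\phi$ and $R$. Since $k_g(a_+)+k_g(a_-)=k_g(u)$, we get (a). Since $h=a_+-a_-$ changes by at most 1 along each edge of $\tilde K$, including the edges across the sides, we get (c).

Under the hypothesis of (b), both generating translations fix $h$, so there are no long walls. Then $u$ has constant parity on the free vertices. The half-turn about a corner $(x,y)$ of $R$ sends $u$ to $x+y-c-u$. Hence every corner lies in $L_c$. ∎

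### 3.3 The loss

Cut each inner face of $K$ of length $k$ into $k-2$ oriented triples of vertices, by a fan. Given any box and any map from the vertices to the plane, we obtain the following oriented *pieces*:

- a triangle for each triple;
- a trapezoid for each edge of a side walk, between the image of the edge and its projection onto that side;
- a rectangle for each corner, spanned by that corner and the image of the corner vertex.

Their oriented boundaries add up to the boundary of the box. So their signed indicator functions (winding numbers) add up almost everywhere to that of the box. If $K$ has $\nu\le\tau$ vertices, Euler's formula shows that there are $2\nu-2$ triangles and trapezoids in all.

Let $R_\pm$ have width $A_\pm-1$ and height $B_\pm-1$, and let $\kappa_\pm$ of its four corners lie in $L_{c_\pm}$. Form the pieces of $\phi_\pm$ using the box obtained from $R_\pm$ by subtracting $\frac12$ from $x_0,y_0$ and adding $\frac12$ to $x_1,y_1$. This box has signed area $A_\pm B_\pm$.

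The *loss* of a triangle or trapezoid is 1 minus its signed area. Let $\ell_\pm$ be the total loss of $\phi_\pm$.

**Lemma 6.** *Every loss is non-negative, and $\ell_\pm\le2\tau-A_\pm B_\pm+1-\kappa_\pm/2$.*

*Proof.* For functions $a,b$ on a triple put
$$[a,b]=(a_2-a_1)(b_3-b_1)-(a_3-a_1)(b_2-b_1).$$
If each of $a,b$ varies by at most 1, then $|[a,b]|\le1$. By (3), the signed area of a triangle is $[a_\pm,b_\pm]\le1$.

Consider an edge of the bottom walk, with labels $(x,y_0+y)$ and $(x+d,y_0+y')$. The other sides are symmetric. By (L2), $|d|+|y+y'|\le2$, and $d\equiv y+y'\pmod2$. The trapezoid has signed area $d(y+y'+1)/2$. Therefore:
$$\text{its area is at most }1,\text{ and is at most }0\text{ unless }d\in\{1,2\}.\tag{4}$$

By (L3), a corner rectangle has signed area $\frac14$ if the corner of $R_\pm$ lies in $L_{c_\pm}$, and at most $\frac34$ otherwise. Adding all the areas gives $\ell_\pm\le(2\nu-2)-A_\pm B_\pm+3-\kappa_\pm/2$. ∎

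Put $q=A_+-A_-$ and $p=B_--B_+$. By Lemma 5(a),
$$A_\pm=(M\pm q)/2,\qquad B_\pm=(N\mp p)/2.$$
In particular $p\equiv N$ and $q\equiv M\pmod 2$. If $pq>0$ we assume $p,q>0$, exchanging the two labellings if necessary.

**Lemma 7.** *If $p,q>0$, then $\ell_++\ell_-\ge(p-1)(q-1)+1-\kappa/2$.*

*Proof.* The box $R_0$ has width $q$ and height $-p$, so its winding number is $-1$ inside. Its corners have the same colours as those of $R$, and $\psi$ takes values in $L_c$.

The diamonds of radius 1 centred on $L_{1-c}$ tile the plane. Call them *cells*. Let $\Omega$ be the union of the cells centred strictly inside $R_0$. Its area is $(p-1)(q-1)+1-\kappa/2$.

Form the pieces of $\psi$ using $R_0$. Their signed areas within $\Omega$ add up to $-\operatorname{area}(\Omega)$. It suffices to show that the negative contribution of each piece is at most the sum of the two corresponding losses. We use Lemma 5(c).

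A corner rectangle is degenerate, or is a unit square covered by two cells centred on the sides. It contributes nothing.

For a trapezoid, let $d_+,d_-$ be the displacements in (4), so that $|d_+-d_-|\le2$. If $|d_+-d_-|\le1$, the trapezoid is degenerate or lies in a cell centred on the side. If $|d_+-d_-|=2$, it is degenerate or is a $2\times1$ rectangle, half of which lies in cells centred on the side. It then meets $\Omega$ in area at most 1, and by (4) one of the two losses is at least 1.

For a triangle, minus its signed area is
$$-[a_+-a_-,\,b_+-b_-]=[a_+,b_-]+[a_-,b_+]-[a_+,b_+]-[a_-,b_-].$$
This is at most $(1-[a_+,b_+])+(1-[a_-,b_-])$, the sum of the two losses. ∎

### 3.4 The lower bound in Proposition 3

Lemma 6 and (1) give
$$8\tau\ge MN+|\Delta|-pq-4.\tag{5}$$
Let $j$ be the number of corner positions counted by both $\kappa_+$ and $\kappa_-$. By Lemma 5(a), a corner of $R$ lies outside $L_c$ exactly when its position is counted by just one of them. So $\kappa_++\kappa_-=4-\kappa+2j$. Also $A_+B_++A_-B_-=(MN-pq)/2$. For $p,q>0$, Lemmas 6 and 7 now give
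$$8\tau\ge MN+(p-2)(q-2)-2\kappa+2j.\tag{6}$$

Suppose $\kappa\le2$. If $p,q>0$, then (5) and (6) give $\tau\ge t(p,q)$. Otherwise $pq\le0$, and $(|p|,|q|)$ is admissible by Lemma 5(b). Now (5) reads
$$8\tau\ge MN+|q|N+|p|M+|pq|-4.$$
The right side is at least $E_1(|p|,|q|)$. It is also at least $E_2(|p|,|q|)$, because $|q|(N+2)+|p|(M+2)+2\kappa\ge8$. (When $\kappa=0$, both $p$ and $q$ are even.) So $\tau\ge t(|p|,|q|)$.

Suppose $\kappa=4$ and $\tau<\lfloor MN/8\rfloor$, so that $8\tau\le MN-8$. By (5), $|\Delta|\le pq-4$. Hence the even numbers $p,q$ are positive. Then (6) forces $8\tau=MN-8$, $\min(p,q)=2$ and $j=0$.

Thus $\kappa_+=\kappa_-=0$. All four corners of each box have the same colour, so $A_\pm$ and $B_\pm$ are odd. This gives $M+q\equiv N+p\equiv2\pmod4$, and so $\chi=1$. ∎

## 4. A lattice construction

**Lemma 8.** *If $(p,q)$ is admissible and $|\Delta|>2(pq-p-q)$, then $\tau\le\lceil E_1/8\rceil$.*

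*Proof.* Transposing the grid if necessary, assume $\Delta\ge0$. Put $A=(M+q)/2\ge2$, $B=(N-p)/2$ and $\xi=(m-1)/(A-1)<4$. Then
$$2(A-1)\bigl[(B+1)(4-\xi)-(N+2)\bigr]=\Delta-2(pq-p-q)>0.$$
So $B\ge1$, and $\eta=(N+2)/(B+1)$ satisfies $\xi+\eta<4$.

Select the points $(i\xi,j\eta-2)$ with $0\le i\le A-1$, $0\le j\le B+1$ and $i+j$ of a fixed parity. Each point of $R$ lies in a $\xi\times\eta$ rectangle with two opposite corners selected. So it is at distance less than 2 from a selected point.

The rows $j=0$ and $j=B+1$ are at distance 2 from $R$ and can be dropped. For one of the two parities, $\lfloor AB/2\rfloor=\lceil E_1/8\rceil$ points remain.

Finally, on the points of $L_{1-c}$ in an open diamond of radius 2, each of $x+y$ and $x-y$ takes at most two values, which differ by 2. So these points have a common neighbour in $L_c$. ∎

## 5. A billiard construction

**Lemma 9.** *Let $(p,q)$ be admissible, with $p\ge q\ge2$ and $|\Delta|\le2(pq-p-q)$. Suppose that $q=2$, or that $p>q$ and $M>2q+2$. Then*
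$$8\tau\le MN+(p-2)(q-2)+4-2\theta$$
*with $\theta=\kappa/2$. If $\kappa=4$ and $M+q\equiv N+p\equiv2\pmod4$, this holds with $\theta=4$.*

We cover the plane symmetrically by rectangular blocks of diamonds. The sides of the blocks follow billiard paths, which shift slightly at each crossing. The notation of this section is independent of Section 3.

### 5.1 Set-up

Put $a=M+2$ and $b=N-2$, and translate the grid to $[2,a-2]\times[0,b]$. Let $G$ be the group generated by the reflections in the sides of $[0,a]\times[0,b]$. It also acts on a second plane, the *index plane*, by the reflections in the sides of $[0,q]\times[0,p]$. Reflection axes are called *mirrors*.

In the index plane, the points of $L_{1-c}$ are *nodes* and the points of $L_c$ are *sites*. Exactly $\kappa$ corners of $[0,q]\times[0,p]$ are sites. A node $(i,j)$ is *interior* if $0<i<q$ and $0<j<p$.

For $k\equiv1-c\pmod2$, *pass $k$* is the sequence of nodes $(k+j,j)$, $0\le j\le p$. Taking $k$ modulo $2q$, there are $q$ passes. Two distinct ends of passes are *paired* if they lie in one $G$-orbit. This pairs the bottom ends of $k$ and $-k$, and the top ends of $k$ and $-k-2p$. The unpaired ends lie in the orbits of corners, and are called *corner ends*.

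We shall choose a sign $o=\pm1$ at each interior node and extend it $G$-invariantly. At the nodes with $q\mid i$ and $0<j<p$ we put $o=-1$. Fix $e=\pm1$. We shall also choose integers $w_j(k)$, for $0\le j<p$ and $k\equiv 1-c \pmod 2$, such that
$$w_j(k+2q)=w_j(k)+2a,\qquad w_j(k)\equiv k+2j+e\pmod4,\tag{7}$$
$$w_j(k)=w_{j-1}(k)-2o(k+j,j)\qquad(0<j<p).\tag{8}$$

### 5.2 The end values

If $q=2$, put $\delta=1$. Otherwise choose $\delta=\pm1$ with $\delta\Delta\le0$. Put
$$\alpha=\frac{M+2\delta}{q}>2,\qquad f(x)=\alpha x+(1-\delta)\bigl(1+2\lfloor x/q\rfloor\bigr).$$
Then $f(x+q)=f(x)+a$, and $-f(-x)$ is the left limit of $f$ at $x$. Define
$$w_0(k)=f(k)+1+\beta(k),\qquad w_{p-1}(k)=-b-f(-k-p)-1-\beta'(k).$$
The *errors* $\beta(k),\beta'(k)\in[-2,2]$ of the two ends of pass $k$ are chosen so that (7) holds. The errors of paired ends then sum to $0$ modulo 4, and the error of a corner end is even.

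The only freedom is a possible choice between $2$ and $-2$. The bottom and top pairings are two matchings on the passes, so their union is bipartite. Choose $\epsilon(k)=\pm1$ with opposite values on paired passes. When there is a choice, take error $2\delta$ at a corner end. At the other ends take $\beta(k)=2\epsilon(k)$ and $\beta'(k)=-2\epsilon(k)$.

Now paired ends have opposite errors, and corner ends have error $0$ or $2\delta$. Moreover,
$$-4<\delta\bigl(\beta(k)+\beta'(k)\bigr)\le4,\tag{9}$$
with equality only if the pass has a corner end.

### 5.3 The signs

The end values extend to a solution of (7) and (8) exactly when, for every $k$,
$$w_0(k)-w_{p-1}(k)=2\sum_{j=1}^{p-1}o(k+j,j).$$
Among the nodes in this sum, let $s$ be the number on mirrors, and let $d(k)$ be the number of the others that have sign $\delta$. The equation becomes
$$N-\alpha p-2(1-\delta)s+\beta(k)+\beta'(k)=4\delta d(k)-2\delta(p-1)-2(1-\delta)s.$$
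So we need
$$d(k)=d^*+\frac{\delta(\beta(k)+\beta'(k))}{4},\qquad d^*=\frac{2(pq-p-q)+\delta\Delta}{4q}\ge0.\tag{10}$$
These required values are integers by (7). By (9), they lie in $\{\lfloor d^*\rfloor,\lfloor d^*\rfloor+1\}$.

Form a multigraph on the passes, in which the interior node $(i,j)$ is an edge joining the passes $i-j$ and $-i-j$. We need a subgraph with degrees $d(k)$. We first check that the required degrees are not too large.

- Let $q\ge3$. Any two passes are joined once in every $q$ consecutive rows. So the multigraph contains $\mu K_q$, the complete graph with edge multiplicity $\mu=\lfloor(p-1)/q\rfloor\ge1$. Since $d^*<(p-1)(q-1)/(2q)<\mu(q-1)$, we have $d(k)\le\mu(q-1)$.
- Let $q=2$. Then $d^*\le p/2-1$, so $d(k)\le\lfloor p/2\rfloor$. This is the number of edges unless $\kappa=4$. If $\kappa=4$, there are $p/2-1$ edges and no corner ends, and (9) gives $d(k)\le p/2-1$.

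**Parity correction.** If $\sum_k d(k)$ is odd, we subtract 4 from one non-negative error. This changes one $d(k)$ by $-\delta$. The error is chosen as follows.

- If two values of $d(k)$ occur, take a pass with the larger value of $\beta+\beta'$. By (10) this sum is non-negative, and it is positive if $\delta=1$. Use the end with the larger error. If this is a corner end, its error is $1+\delta$. The correction changes $d(k)$ to the other value.
- If all $d(k)$ are equal, then $q$ and the common value are odd. Use any paired end with non-negative error. The new value lies in $[0,\mu(q-1)]$, because both endpoints are even.

The required degrees now have even sum, differ by at most 1, and obey the bounds above. For $q=2$ they are equal, and the subgraph exists.

For $q\ge3$, take a subgraph of $\mu K_q$ with $\frac12\sum d(k)$ edges and the least sum of squared degrees. If two degrees differed by at least 2, we could move an edge from the larger to the smaller and reduce this sum. So its degrees are the required ones, after permuting the vertices.

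Thus suitable signs exist. **Among all signs satisfying (10), choose those minimising $\sum j^2o(i,j)$ over the interior nodes.**

### 5.4 Non-negative widths

For a site $(i,j)$ with $0\le j\le p$, define its *width* $\omega(i,j)$ by
$$4\omega(i,j)=\begin{cases}-w_0(i-1)-w_0(-i-1)&j=0,\\ w_{j-1}(i-j+1)-w_j(i-j-1)&0<j<p,\\ 2b+w_{p-1}(i+1-p)+w_{p-1}(1-i-p)&j=p.\end{cases}\tag{11}$$
The widths are integers by (7). We show that they are non-negative.

All errors lie in $[-4,2]$. In rows $0$ and $p$ this gives $4\omega\ge2\alpha-6>-4$, so $\omega\ge0$.

For $j\in\{0,p-1\}$, each *gap* $w_j(k+2)-w_j(k)$ is at least $2\alpha-6>-2$. It is congruent to 2 modulo 4, so it is at least 2. By (8), in rows $1$ and $p-1$ the number $4\omega$ is a gap plus or minus 2. So $\omega\ge0$ there too. This settles $p=2$, so assume $p\ge3$.

Call a site *regular* if $q\nmid i$. Consider the sites in rows $1,\dots,p-1$ on a diagonal $i-j=\text{const}$. By (8),
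$$\omega(i+1,j+1)-\omega(i,j)=\tfrac12\bigl(o(i,j+1)-o(i+1,j)\bigr).\tag{12}$$
Recall that in these rows $o$ equals $-1$ on the vertical mirrors and is symmetric about them. This has three consequences.

1. The two neighbours of a non-regular site on the diagonal have equal widths, by (12).
2. The width of that non-regular site is at least their common width, by (12).
3. The first and last regular sites have non-negative width. Indeed, if the site $(i,1)$ is not regular, then (8) gives $4\omega(i+1,2)=w_0(i)-w_0(i-2)-2\ge0$. The top is symmetric.

Suppose some width is negative. Then some diagonal has a maximal run of regular sites of negative width, ignoring the non-regular sites. Let it go from $(i_1,j_1)$ to $(i_2,j_2)$. By 1 and 3, the sites $(i_1-1,j_1-1)$ and $(i_2+1,j_2+1)$ lie in rows $1,\dots,p-1$, are regular, and have non-negative width. By (12),
$$o(i_1,j_1-1)=o(i_2,j_2+1)=1,\qquad o(i_1-1,j_1)=o(i_2+1,j_2)=-1.$$

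These four nodes lie off the mirrors, in distinct orbits. Each diagonal of either slope contains as many of them with sign $+1$ as with sign $-1$. So reversing the signs on their four orbits preserves the sum along every pass. It changes $\sum j^2o$ by $4(j_1-j_2-1)<0$, a contradiction.

### 5.5 The covering

A *link* is a segment joining two diagonally adjacent nodes. For $0\le j<p$, assign the line $x-y=w_j(k)$ to the link from $(k+j,j)$ to $(k+j+1,j+1)$. Extend this assignment $G$-equivariantly to all links.

The lines of the four links around a site bound a rectangle, possibly degenerate, called its *block*. The corners of a block lie in $L_c$. By Section 5.4, the block of $(i,j)$, for $0\le j\le p$, is an $\omega(i,j)\times\omega(-i,j)$ array of diamonds of radius 2 centred on $L_c$. The other blocks are images of these under $G$. Call these diamonds *tiles*. Tiles from different blocks are counted separately.

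At each node, the lines of the two upper links meet at a point $P+(0,o)$, and those of the two lower links meet at $P-(0,o)$. For $0<j<p$ this is (8). In rows $0$ and $p$ it holds by symmetry, and we take it as the definition of $o$:
$$o(i,0)=-\tfrac12\bigl(w_0(i)+w_0(-i)\bigr),\qquad o(i,p)=b+\tfrac12\bigl(w_{p-1}(i-p)+w_{p-1}(-i-p)\bigr).$$
At paired ends, $o$ is $-1$ minus the mean of the two errors. At a corner end, it is $\delta-2$ minus the error. So before the parity correction, $o=-1$ at paired ends and $o\in\{-1,-3\}$ at corner ends. The correction changes $o$ on one orbit: from $-1$ to $1$ at a paired end, or from $-3$ to $1$ at a corner end.

The lines of the two right links at a node meet at $P-(o,0)$, and those of the two left links meet at $P+(o,0)$. Call the diamond with centre $P$ and radius $|o|$ the *node diamond*. We claim that at almost every point,
$$\#\{\text{blocks containing it}\}=1+\#\{\text{node diamonds containing it}\}.\tag{13}$$

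To see this, divide the index plane into diamonds of radius $\frac12$ around all sites and nodes, and rectangles along the links. Map each site's diamond affinely onto its block, sending each side into the line of the corresponding link. This preserves orientation unless the block is degenerate.

Extend the map affinely over each node's diamond. By the four intersection points just listed, the image is the node diamond, with orientation reversed. Finally, extend the map equivariantly over each link rectangle, with image in the line of that link. Modulo translations, this is a map of tori of degree one. Counting preimages with signs gives (13).

In particular, the closed tiles cover the plane. So every point of $L_{1-c}$ is adjacent to the centre of a tile.

Discard the tiles fixed by a reflection in a vertical mirror, since their centres are at distance at least 2 from the grid. From each remaining orbit take the centre that lies in $[0,a]\times[0,b]$. Folding the plane onto this rectangle preserves colours and does not increase distances. So the chosen points dominate all grid points of $L_{1-c}$.

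### 5.6 Counting

Work modulo the translations in $G$. Let $T$ be the number of tiles. Let $T_v$ and $T_h$ count the tiles fixed by a reflection in a vertical mirror and in a horizontal mirror, respectively. Let $T_0$ count those fixed by a half-turn. These are the central tiles of the corner sites of odd width, and they are exactly the tiles fixed by both kinds of reflection. Burnside's lemma gives
$$4\tau\le T-T_v+T_h-T_0.$$

Integrating (13), and measuring lengths along the mirrors, we get
$$8T=4ab+2\sum o^2,\qquad 4T_v=4b-2\sum_{\rm vert}o,\qquad 4T_h=4a+2\sum_{\rm hor}o.$$
The sums run over all nodes, the nodes on vertical mirrors, and the nodes on horizontal mirrors. Let $r\in\{0,1,2\}$ be the number of mirrors through a node. Since $2ab+4a-4b=2MN+8$,
$$16\tau\le2MN+8-4T_0+\sum o(o+2r).$$

Without the parity correction, $o(o+2r)=1-2r$ at every node. There are $2pq$ nodes, and $\sum r=2p+2q$. The correction adds 4 at each of two nodes, or 8 at one corner node. So the last sum is at most $2pq-4p-4q+8$, and
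$$8\tau\le MN+(p-2)(q-2)+4-2T_0.$$

It remains to choose $e$. By (7) and (11), a corner site $(i,j)\in\{0,q\}\times\{0,p\}$ satisfies
$$2\omega(i,j)\equiv1-e+\tfrac iq(a-q)+\tfrac jp(b+p)\pmod4.$$
Changing $e$ changes the parity of all $\kappa$ corner widths. So some $e$ gives $T_0\ge\kappa/2$. If $\kappa=4$ and $M+q\equiv N+p\equiv2\pmod4$, then $a-q\equiv b+p\equiv0\pmod 4$, and $e=-1$ gives $T_0=4$. This proves Lemma 9. ∎

## 6. Completing the proofs

**The upper bound in Proposition 3 for $\kappa=4$.** Here $c=0$, and $R$ contains $MN/4$ points with both coordinates even. Divide them into two classes by $x+y$ modulo 4. Each point of $L_1\cap R$ has a neighbour in each class, so $\tau\le\lfloor MN/8\rfloor$.

If $\chi=1$, transpose so that $q=2$. Then $8\mid MN$, and Lemma 9 gives $8\tau\le MN-4$. Hence $\tau\le MN/8-1$.

**The upper bound for $\kappa\le2$.** We show that $\tau\le t(p,q)$ for every admissible pair. Lemma 8 covers the case $|\Delta|>2(pq-p-q)$, which includes all pairs with $\min(p,q)\le1$. So, after transposing, assume $p\ge q\ge2$ and $|\Delta|\le2(pq-p-q)$.

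When Lemma 9 applies, it gives $8\tau\le E_2+6$, and so $\tau\le\lceil E_2/8\rceil$. In particular, the claim holds whenever $\min(p,q)\le2$. Two cases remain.

*Case $p=q\ge3$.* Here $|N-M|\le2(q-2)$. So both $E_1$ and $E_2$ at $(q-2,q-2)$ are at most $E_2(q,q)$. The claim follows by induction on $q$.

*Case $p>q\ge3$ and $M\le2q+2$.* Let $S=\min(M,N)$ and $S'=\max(M,N)$. Take $q'\in\{1,2\}$ with $q'\equiv S\pmod 2$. Take $p'\ge1$ with $p'\equiv S'\pmod 2$ and $|q'S'-p'S|\le S$. Up to transposition, $(p',q')$ is admissible. Write $E_1',E_2'$ for its two values. Since $q'S'-p'S$ is even,
$$|q'S'-p'S|-p'q'\le S-2\le M-2\le(q-1)(q-2)+3.$$
For $q=3$, the last step uses that $M$ is odd.

Hence $E_1'\le E_2(p,q)+3$. As $4\mid E_1'$, this gives $\lceil E_1'/8\rceil\le\lceil E_2(p,q)/8\rceil$. Also $(p'-2)(q'-2)\le1$, so $E_2'\le E_2(p,q)$. The claim for $(p',q')$ therefore implies the claim for $(p,q)$.

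This proves Proposition 3 and Theorem 1. ∎

**Proof of Corollary 2.** Let $(M,N)=(F_k,F_{k+1})$, and let $\varphi$ be the golden ratio. Then $mn$ is even, so $\gamma_t-MN/4=\lambda_2/4+O(1)$. Also $\Delta=M(q\varphi-p)+O(q/M)$.

Take $(p,q)=(F_{j+1},F_j)$ with $j\equiv k\pmod3$ and $F_j=\Theta(M^{1/3})$. This pair is admissible, and it shows that $\lambda_2=O(M^{2/3})$.

Conversely, let $g$ be the maximum in the definition of $\lambda_2$ at an admissible pair. If $\min(p,q)\le2$, then $|q\varphi-p|=\Omega(p+q)$, so $g=\Omega(M)$. Otherwise $(p-2)(q-2)\ge pq/9$, which gives
$$9(g+4)\ge pq,\qquad 10(g+4)\ge|\Delta|.$$
Since $\varphi$ is badly approximable, $|q\varphi-p|=\Omega((pq)^{-1/2})$. So either $pq\ge M^{2/3}$ or $|\Delta|=\Omega(M^{2/3})$. In both cases $g=\Omega(M^{2/3})$.

Finally, along a suitable arithmetic progression of $k$, the pair $(F_k,F_{k+1})$ stays in one residue class, and any polynomial in it is a Laurent polynomial in $\varphi^k$. Such a function cannot have order $\varphi^{2k/3}$. ∎
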